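\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\epi}{Epi}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[Ray class sequences of quadratic function fields]
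{Ray class sequences of quadratic function fields for conductors up to
any power of the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R58, 11R29, 11R45, 14H30}

\begin{document}

\begin{abstract}
Pagano and Sofos proposed a Cohen--Lenstra model for the ray class
sequences of imaginary quadratic fields. For every odd prime $p$ we prove
each moment of this model, and of its real quadratic counterpart, over
$\F_q(t)$ with $q$ fixed and large. The error term saves a power and is
uniform over all conductors up to any given power of the discriminant.
The full predicted law follows, up to an error that tends to zero as $q$
grows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, let $q$ be an odd prime power coprime to $p$, and
put $\OO=\F_q[t]$. To a monic square-free $f\in\OO$ of degree $n$ attach
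the field $K_f=\F_q(t,\sqrt f)$ and the ring $\OO_f=\OO[\sqrt f]$. The
unit rank of $\OO_f$ is $e=0$ for odd $n$, the imaginary case, and $e=1$
for even $n$, the real case. For monic $c\in\OO$, write $\cl(K_f)$ for the
class group of $\OO_f$ and $\cl(K_f,c)$ for its ray class group of
conductor $c$. Let $\omega_1(c)$ and $\omega_{\pm}(c)$ count the primes
$v\mid c$ whose norm $|v|$ is congruent to $1$, respectively to $\pm1$,
modulo $p$. Here is the simplest instance of our results.

\begin{theorem}\label{t:mean}
There are $\delta>0$ and $n_0$, depending only on $p$, with the following
property. Let $C\geq1$, and let $q$ be large in terms of $p$ and $C$, with
$q\not\equiv1\pmod p$. For every $n\geq n_0$ and every monic $c$ with
$\deg c\leq Cn$, the mean of $\#\cl(K_f,c)[p]$ over the monic square-free
$f$ of degree $n$ coprime to $c$ equals
\[
p^{\omega_1(c)}
\Big(1+p^{-e}\Big(\frac{p+1}{2}\Big)^{\omega_\pm(c)}\Big)
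\big(1+O(q^{-\delta n})\big).
\]
The implied constant is absolute.
\end{theorem}

For $e=0$ this is the formula that Pagano and Sofos
\cite[Conjecture~1.3]{PS} conjecture over $\Q$ for a fixed conductor. Over
$\Q$, Varma \cite{Var} proved it for $p=3$. In Theorem~\ref{t:mean} the
conductor may be far larger than the discriminant. The polynomials $f$
then occupy only a tiny share of the residue classes modulo $c$, and yet
no conductor in this range has to be excluded.

The model of \cite{PS} concerns the whole exact sequence
\begin{equation}\label{e:seq}
1\to(\OO_f/c)^*/\OO_f^*\to\cl(K_f,c)\to\cl(K_f)\to1.
\end{equation}
In the imaginary case it predicts that $\cl(K_f)[p^\infty]$ follows the
law of Cohen and Lenstra \cite{CL}, and that the $p$-part of
\eqref{e:seq} is a uniformly random extension of Galois modules. Our main
result, Theorem~\ref{t:moments}, gives every moment of this sequence with
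the uniformity of Theorem~\ref{t:mean}. It also covers
$q\equiv1\pmod p$. From it we deduce Theorem~\ref{t:law} on the
distribution, of which we record two concrete cases. Put
$\eta_\infty(p)=\prod_{i\geq1}(1-p^{-i})$.

\begin{theorem}\label{t:concrete}
Let $C\geq1$ and $\eta>0$. Let $q$ and $n$ be large in terms of
$p,C,\eta$, with $q\not\equiv1\pmod p$. Let $v$ be any prime of $\OO$ with
$\deg v\leq Cn$ and $|v|\equiv-1\pmod p$, and let $f$ run over the monic
square-free polynomials of degree $n$ for which $v$ is inert in $K_f$.
\begin{enumerate}
\item If $n$ is odd and $G$ is a finite abelian $p$-group, then the
proportion of $f$ with $\cl(K_f)[p^\infty]\cong G$ and
$\rk_p\cl(K_f,v)=1+\rk_pG$ is within $\eta$ of
\[
\frac{\eta_\infty(p)}{\#\aut(G)\,\#G[p]}.
\]
\item If $n$ is even, then the proportion of $f$ whose fundamental unit is
a $p$-th power modulo $v$ is within $\eta$ of $1/p$.
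\end{enumerate}
\end{theorem}

For $p=3$, part (2) corresponds to the density $1/3$ conjectured by
Stevenhagen \cite{Ste} in Eisenstein's problem.

These results fall short of the conjectures of \cite{PS} in two ways.
They prove no new case over $\Q$. Moreover, the lower bound on $q$ depends
on the moment, so for a fixed $q$ we obtain finitely many moments exactly
and the distribution only approximately.

\subsection{Comparison with the literature}
Bartel and Pagano \cite{BP} extended the model of \cite{PS} to real
quadratic fields. Ellenberg, Venkatesh and Westerland \cite{EVW}
introduced the approach to class groups of function fields through the
homology of Hurwitz spaces, and Wood \cite{W1} used it to study local
conditions as $q\to\infty$. Landesman and Levy \cite{LL1} computed the
stable homology, and so obtained the moments of class groups for fixed
large $q$. This is the case $c=1$ of Theorem~\ref{t:moments}.

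The closest work is their later paper \cite{LL2}, which treats covers of
punctured surfaces, and the paper of Santens \cite{San}, which applies
their results to the leading constant in Malle's conjecture over
$\F_q(t)$. The deep topological input of the present paper comes from
\cite{EVW} and \cite{LL2}, and for a fixed $c$ our theorem is an expected
consequence of these methods. We add the determination of the moments of
ray class sequences, and the uniformity in $c$. The uniformity rests on a
stable range that does not depend on the number of punctures. This
phenomenon belongs to the work of Ellenberg and Landesman \cite{EL}; see
also \cite[\S1.1]{LL2}, where the corresponding independence for Selmer
groups is credited to Ellenberg. We include a proof of the form that we
need. Our passage from moments to probabilities is an explicit case of the
inversion of Sawin and Wood \cite{SW}.

\subsection{Organization of the material}
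In \S\ref{s:model} we describe the model and compute its moments. In
\S\ref{s:main} we state the main theorems and express the moments as point
counts on a variety. These points are counted in \S\ref{s:covers}. The
distribution is recovered in \S\ref{s:law}.

\begin{notation}
For a $\Z_p$-module $M$ with an involution, $M^+$ and $M^-$ are the two
eigenspaces. We write $\epi$ for sets of surjective homomorphisms, and
$\Conf_n(X)$ for the space of unordered $n$-tuples of distinct points of
$X$. Homology of spaces has rational coefficients, and $b_i$ is the $i$-th
Betti number.
\end{notation}

\section{The model and its moments}\label{s:model}

Fix a finite abelian $p$-group $U$ and $e\in\{0,1\}$.

\begin{definition}
A \emph{$U$-group} is a finite abelian $p$-group $N$ together with a
homomorphism $\rho:U\to N$. Morphisms of $U$-groups must commute with the
maps from $U$, and we indicate them by a subscript, as in $\epi_U$ and
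$\aut_U$. With $\kappa=\rk_p\ker\rho$, put
\begin{equation}\label{e:mu}
\mu_e(N)=\frac{1}{(\#N)^e\,\#\aut_U(N)}
\prod_{i\geq1}\big(1-p^{\kappa-e-i}\big).
\end{equation}
\end{definition}

The weight $\mu_0(N)$ vanishes unless $\rho$ is injective. In that case
$N$ is an extension of $G=N/U$ by $U$, and its isomorphism class is an
$\aut(G)$-orbit in $\ext(G,U)$. If $\Gamma$ is the stabilizer of a point
of this orbit, then $\#\aut_U(N)=\#\Gamma\cdot\#\Hom(G,U)$. Since
$\#\Hom(G,U)=\#\ext(G,U)$, we get
\begin{equation}\label{e:PS}
\mu_0(N)=\frac{\eta_\infty(p)}{\#\aut(G)}\cdot
\frac{[\aut(G):\Gamma]}{\#\ext(G,U)}.
\end{equation}
Thus $\mu_0$ is the measure of \cite[\S2]{PS}, before one divides out by
ring automorphisms.

Both measures come from random matrices. Let $M_m$ be the cokernel of a
Haar-random homomorphism
\begin{equation}\label{e:matrix}
\Z_p^{m+e}\to\Z_p^m\oplus U.
\end{equation}
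It is almost surely a $U$-group. Given a $U$-group $(N,\rho)$, there are
$(1+o(1))(\#N)^m$ surjections $\Z_p^m\oplus U\to N$ extending $\rho$, and
each factors through $M_m$ with probability $(\#N)^{-m-e}$. Hence
\begin{equation}\label{e:modelmoments}
\lim_{m\to\infty}\mathbb E\,\#\epi_U(M_m,N)=(\#N)^{-e}.
\end{equation}
We shall see in \S\ref{s:law} that $\mu_e$ is a probability measure and is
the limiting law of $M_m$.

\section{Main theorems on ray class sequences}\label{s:main}

As $p\nmid q$, the $p$-part of \eqref{e:seq} depends only on the radical
of $c$. From now on $c$ is square-free of degree $r$. Fix
$b\in(\OO/c)^*$ and put
\[
R=(\OO/c)[\sqrt b],\qquad U_R=R^*[p^\infty]^-.
\]
Choosing $R$ amounts to declaring each prime of $c$ split or inert. Let
$\FF_n(R)$ be the set of pairs $(f,y)$ with $f$ monic and square-free of
degree $n$, $y\in(\OO/c)^*$ and $f\equiv by^2\pmod c$. The element $y$
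specifies an isomorphism $\OO_f/c\to R$, namely $\sqrt f\mapsto y\sqrt b$.
Every $f$ of the given splitting type has the same number of such
markings.

Set $M_f=\cl(K_f,c)[p^\infty]^-$. The marking makes $M_f$ a $U_R$-group,
and the sequence
\begin{equation}\label{e:minus}
(\OO_f^*\otimes\Z_p)^-\to U_R\to M_f\to\cl(K_f)[p^\infty]\to0
\end{equation}
is exact. The plus part of $\cl(K_f,c)[p^\infty]$ is
$((\OO/c)^*/\F_q^*)[p^\infty]$, whatever $f$ is. So the $U_R$-group $M_f$
determines the $p$-part of \eqref{e:seq}.

\begin{theorem}\label{t:moments}
For every finite abelian $p$-group $A$ there are $I\geq1$ and $n_0$ such
that the following holds. Let $C\geq1$, $n\geq n_0$ and $\deg c\leq Cn$,
and let $q\geq(2^{2C+3}\#A)^{8I}$ be coprime to $2p$. Then for every $R$
and every $\rho:U_R\to A$,
\[
\left|\frac{1}{\#\FF_n(R)}\sum_{(f,y)\in\FF_n(R)}
\#\epi_{U_R}\big(M_f,(A,\rho)\big)
-\frac{\#(\wedge^2\bar A)[q-1]}{(\#A)^e}\right|\leq q^{-n/(8I)},
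\]
where $\bar A=A/\rho(U_R)$.
\end{theorem}

For $q\not\equiv1\pmod p$ the main term agrees with
\eqref{e:modelmoments}. Since $U_R$ may grow with $c$, we state the
distribution for its quotients of bounded size. Given a surjection
$\pi:U_R\to U$, let $M_f^\pi$ be the quotient of $M_f$ by the image of
$\ker\pi$. This is a $U$-group. When $U_R$ is bounded one may take $\pi$
to be the identity.

\begin{theorem}\label{t:law}
Let $U$ be a finite abelian $p$-group, $C\geq1$ and $\eta>0$. Let $q$ and
$n$ be large in terms of $p,U,C,\eta$, with $q$ odd and $p\nmid q(q-1)$.
Then for all $c$ with $\deg c\leq Cn$, all $R$ and all surjections
$\pi:U_R\to U$,
\[
\sum_N\left|\frac{\#\{(f,y)\in\FF_n(R):M_f^\pi\cong N\}}{\#\FF_n(R)}
-\mu_e(N)\right|\leq\eta,
\]
where $N$ runs over the isomorphism classes of $U$-groups.
\end{theorem}

\subsection{The size of the family}
Let $P$ be the number of monic square-free $f$ of degree $n$ coprime to
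$c$.

\begin{lemma}\label{l:size}
We have $|\#\FF_n(R)-P|\leq2^{n+2r+1}q^{n/2}$. If $r\leq Cn$ and
$q\geq2^{8(2C+3)}$, then $P\geq q^n/(3n)$ and $\#\FF_n(R)\geq q^n/(4n)$.
\end{lemma}

\begin{proof}
We have $\#\FF_n(R)=\sum_\chi\chi(b)\sum_f\chi(f)$, where $\chi$ runs over
the at most $2^r$ real characters modulo $c$. The principal character
$\chi_0$ contributes $P$. For $\chi\neq\chi_0$ the inner sum is the
coefficient of $z^n$ in
\[
\frac{L(z,\chi)}{L(z^2,\chi_0)}
=L(z,\chi)(1-qz^2)\prod_{v\mid c}(1-z^{2\deg v})^{-1}.
\]
By Weil's theorem, $L(z,\chi)$ is a polynomial of degree less than $r$
whose inverse roots have modulus at most $\sqrt q$. On the circle
$|z|=1/(2\sqrt q)$ the displayed function is therefore bounded by
$(3/2)^r(5/4)(12/11)^r\leq2^{r+1}$. Cauchy's estimate gives the first
claim. Counting only irreducible $f$ gives $P\geq(q^n-2q^{n/2})/n-C$, and
the other claims follow.
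\end{proof}

\begin{proof}[Deduction of Theorem~\ref{t:mean}]
We have
$\#M_f[p]=1+\sum_\rho\#\epi_{U_R}(M_f,(\F_p,\rho))$,
where $\rho$ runs over $\Hom(U_R,\F_p)$. By Theorem~\ref{t:moments}, the
mean of $\#M_f[p]$ over $\FF_n(R)$ is $1+p^{-e}\#U_R[p]$, with relative
error $O(q^{-\delta n})$. A prime $v\mid c$ contributes to $U_R$ the
$p$-part of a cyclic group, of order $|v|-1$ if $v$ is split and $|v|+1$
if $v$ is inert. By Lemma~\ref{l:size} all splitting types are equally
frequent, up to the same relative error. So the mean of $\#U_R[p]$ is
$((p+1)/2)^{\omega_\pm(c)}$, again up to this error. Finally, as
$p\nmid q-1$, the plus part contributes the factor $p^{\omega_1(c)}$.
\end{proof}

\subsection{Realizing the moments as point counts}
Let $S\subset\mathbb A^1$ be the zero locus of $c$. The conditions
defining $\FF_n(R)$ define a variety $B$ over $\F_q$ with
$B(\F_q)=\FF_n(R)$. It is finite \'etale of degree $2^r$ over
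$\Conf_n(\mathbb A^1\setminus S)$.

For a point $(f,y)$ of $B$, let $X_f$ be the smooth projective model of
$w^2=f(t)$, and let $\infty_f$ be its reduced fibre over $t=\infty$. The
marking identifies the fibre over $S$ with $\Sigma=\operatorname{Spec}R$.
Put $X_f^\circ=X_f\setminus\Sigma$. With a bar denoting base change to an
algebraic closure, the relative cohomology groups
\[
\mathcal H_{f,y}=H^1(\bar X_f^\circ,\infty_f;A)^-
\]
form a finite \'etale group scheme $\mathcal H$ over $B$, because
$p\nmid q$. It carries a residue map to $H^0(\bar\Sigma,A(-1))^-$.

For a finite field $k\supseteq\F_q$ we have $\Hom(k^*,A)=H^0(k,A(-1))$.
Hence $\rho$ may be viewed as a Galois-invariant element of
$H^0(\bar\Sigma,A(-1))^-$. We normalize the sign to agree with local class
field theory. Let $Y\subseteq\mathcal H$ be the open and closed subscheme
of classes that have residue $\rho$ and induce a surjection
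$\pi_1(\bar X_f^\circ)\to A$.

\begin{lemma}\label{l:points}
$\#Y(\F_q)=(\#A)^e\sum_{(f,y)\in\FF_n(R)}\#\epi_{U_R}(M_f,(A,\rho))$.
\end{lemma}

\begin{proof}
Fix $(f,y)\in B(\F_q)$. Since $H^0(\bar X_f^\circ,\infty_f;A)=0$, the
Hochschild--Serre sequence identifies the Frobenius invariants of
$\mathcal H_{f,y}$ with $H^1(X_f^\circ,\infty_f;A)^-$. The minus part of
the exact sequence of the pair reads
\[
0\to A^e\to H^1(X_f^\circ,\infty_f;A)^-\to H^1(X_f^\circ,A)^-
\to H^1(\infty_f,A)^-.
\]
The kernel of the last map consists of the anti-invariant characters that
are unramified outside $c$ and split at infinity. They are all tame. By
class field theory this kernel is $\Hom(M_f,A)$, and taking residues
corresponds to restriction to $U_R$.

It remains to compare the two notions of surjectivity. A geometrically
trivial character comes from $\F_q$, so it is invariant under the
involution. If it is also anti-invariant, it vanishes. Applying this to
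the quotients of $A$, we see that an element of $\Hom(M_f,A)$ is
surjective if and only if it is geometrically surjective.
\end{proof}

\section{The variety of ray class characters}\label{s:covers}

This section proves Theorem~\ref{t:moments}. The main concern is to keep
every threshold for $n$ independent of $r$.

\subsection{The topological description}
Lift the geometric points $s_1,\dots,s_r$ of $S$ to the Witt vectors of
$\bar\F_q$. The constructions of $B$ and $Y$ make sense over this ring and
give finite \'etale covers of the configuration space. The ordered
configuration space has a smooth compactification with relative normal
crossings boundary. Consequently the geometric components of $B$ and $Y$,
and their Betti numbers, may be computed over $\C$; see
\cite[Proposition~7.7]{EVW}, and \cite{EL} for punctured curves. So we
regard $S$ as a subset of $\C$.

Let $G=A\rtimes\langle\sigma\rangle$, where $\sigma$ has order $2$ and
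acts by $-1$. Let $\mathcal C=\{\sigma\alpha:\alpha\in A\}$ be its class
of involutions. Choose a generator of $\Z_p(1)$ and a point of $\Sigma$
above each $s_j$. The residue $\rho$ then becomes a list
$a_1,\dots,a_r\in A$, which generates $A_0=\rho(U_R)$.

Take a base point near $\infty$, the branch $\sqrt f\sim t^{n/2}$ there,
and standard paths leading first to the roots of $f$ and then to the
$s_j$. Record by $\epsilon_j\in\{\pm1\}$ whether the lift to $X_f$ of the
path to $s_j$ ends at the chosen point of $\Sigma$. An anti-invariant
class with residue $\rho$ is represented by a homomorphism to $G$ from the
fundamental group of the punctured line. It sends the loops around the
roots to elements $x_1,\dots,x_n\in\mathcal C$, and the loop around $s_j$
to $\epsilon_ja_j$. Put
\[
T_n=\mathcal C^n\times\{\pm1\}^r.
\]

The group $\pi_1(\Conf_n(\C\setminus S))$ acts on $T_n$ and preserves the
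product of the $n+r$ monodromies. It is generated by the braid group,
which acts on $\mathcal C^n$ in the usual way, and by loops $\gamma_j$
that carry the last root once around $s_j$. The loop $\gamma_j$ fixes
$x_1,\dots,x_{n-1}$ and changes only the sign $\epsilon_j$. Since the
product is preserved, it acts by
\begin{equation}\label{e:move}
(x_n,\epsilon_j)=(\sigma\alpha,\epsilon_j)\longmapsto
\big(\sigma(\alpha+2\epsilon_ja_j),-\epsilon_j\big).
\end{equation}

Let $\Hur_n^S$ be the covering space of $\Conf_n(\C\setminus S)$ with
fibre $T_n$, and write $\Hur_n$ when $S$ is empty. Then $Y(\C)$ is the
part of $\Hur_n^S$ on which the monodromies generate $G$ and have product
$\sigma^n$. Indeed, for even $n$ a relative class is a homomorphism based
at $\infty$ and unramified there. For odd $n$ it is a homomorphism up to
conjugation by $A$, and exactly one conjugate has product $\sigma$. Note
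also that $B(\C)$ is connected, by \eqref{e:move}.

\subsection{Components}
A class $\xi$ in $Y$ has zero residues modulo $A_0$. It therefore defines
$\bar\xi\in H^1(\bar X_f,\bar A)$, and the cup product gives
\[
\omega(\xi)=\bar\xi\cup\bar\xi\in
H^2(\bar X_f,\wedge^2\bar A)=(\wedge^2\bar A)(-1).
\]
This function on $Y$ is locally constant and Galois-equivariant.

Let $\widetilde A=A\times\wedge^2A$, with the group law
$(a,z)(a',z')=(a+a',z+z'+\frac12a\wedge a')$. Let $\sigma$ act on it by
$(a,z)\mapsto(-a,z)$. As $H_2(G,\Z)=\wedge^2A$, the group
$\widetilde G=\widetilde A\rtimes\langle\sigma\rangle$ is a Schur cover of
$G$. Each $x=\sigma\alpha$ has a unique lift of order two, namely
$\tilde x=\sigma(\alpha,0)$. We use the theorem of Conway--Parker and
Fried--V\"olklein in the following form
\cite[Theorems~2.5 and~3.1]{W2}.

\begin{theorem}\label{t:CP}
For $n$ large in terms of $A$, the map
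$(x_1,\dots,x_n)\mapsto\lambda=\tilde x_1\cdots\tilde x_n$ is a bijection
from the set of braid orbits of tuples in $\mathcal C^n$ that generate $G$
to the coset $\sigma^n\widetilde A$.
\end{theorem}

\begin{lemma}\label{l:generate}
If $n>\#A$, every orbit in $T_n$ contains an element for which
$x_1,\dots,x_n$ alone generate the whole monodromy group.
\end{lemma}

\begin{proof}
Choose an element of the orbit for which
$G'=\langle x_1,\dots,x_n\rangle$ is as large as possible, and suppose
that $a_j\notin G'$. Two entries are equal, say $x_i=x_k$ with $i<k$.
Braid $x_k$ to the last position, conjugating the entries that it passes.
The first $n-1$ entries still generate $G'$, because $x_i$ is among them.
After applying $\gamma_j$, the entries generate $\langle G',2a_j\rangle$.
This is larger than $G'$ since $\#A$ is odd, a contradiction.
\end{proof}

\begin{proposition}\label{p:components}
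For $n$ large in terms of $A$ alone, $\omega$ is a bijection from the set
of geometric components of $Y$ to $(\wedge^2\bar A)(-1)$. In particular,
exactly $\#(\wedge^2\bar A)[q-1]$ components are stable under Frobenius.
\end{proposition}

\begin{proof}
Take a point of the fibre of $Y(\C)$. Modulo $A_0$ the product
$x_1\cdots x_n$ is $\sigma^n$. So the image of $\lambda$ in the Schur
cover attached to $\bar A$ is $\sigma^n(0,\zeta)$ for some
$\zeta\in\wedge^2\bar A$. This $\zeta$ is the obstruction to lifting the
reduced monodromy to that Schur cover, over the orbifold quotient of $X_f$
by the involution. Its pull-back to $X_f$ is $\pm2\zeta$. By the group law
of $\widetilde A$, the pull-back is also $\pm\frac12\bar\xi\cup\bar\xi$.
Thus $\omega=\pm4\zeta$, and it suffices to show that $\zeta$ classifies
the orbits.

By Theorem~\ref{t:CP} every value of $\zeta$ occurs. By
Lemma~\ref{l:generate} we need only compare elements whose entries
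$x_1,\dots,x_n$ generate $G$. The braid orbit of such an element is
determined by $(\lambda,\epsilon)$. Let $\alpha\in A$ be arbitrary. By
Theorem~\ref{t:CP} for $n-1$ and $n$, this braid orbit contains an element
with $x_n=\sigma\alpha$ whose first $n-1$ entries generate $G$. Apply
$\gamma_j$ to it, and put $a=\epsilon_ja_j$. The sign $\epsilon_j$
changes, the entries still generate $G$, and $\lambda$ is multiplied on
the right by
\[
\sigma(\alpha,0)\,\sigma(\alpha+2a,0)=(2a,-\alpha\wedge a).
\]
Hence we can prescribe $\epsilon$. Doing this twice, with $\alpha$ and
then $\alpha'$, restores $\epsilon$ and multiplies $\lambda$ by
$(0,(\alpha'-\alpha)\wedge a)$. So, with $\epsilon$ fixed, we can multiply
$\lambda$ by any element of
\[
A\wedge A_0=\ker(\wedge^2A\to\wedge^2\bar A).
\]

Now take two elements with the same $\zeta$, and move them so that their
signs agree. Both have total product $\sigma^n$, so their invariants
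$\lambda$ have the same image in $G$. These invariants therefore differ by
an element of $\wedge^2A$, which lies in $A\wedge A_0$ because the values
of $\zeta$ agree. Thus the two elements lie in one orbit. The last claim
holds because geometric Frobenius acts on $(\wedge^2\bar A)(-1)$ as
multiplication by $q$.
\end{proof}

\subsection{Homology}
We need two theorems from topology.

\begin{theorem}[{\cite[Theorem~6.1]{EVW}}]\label{t:EVW}
There are $I,J_0,D\geq1$, depending only on $A$, with the following
property. Let $\mathbf U$ be the sum over $x\in\mathcal C$ of the maps
that add $D$ points labelled $x$. Then
$\mathbf U:H_i(\Hur_n)\to H_i(\Hur_{n+D})$ is an isomorphism for
$n>Ii+J_0$.
\end{theorem}

\begin{theorem}[{\cite[\S1.4]{LL2}}]\label{t:LL}
Fix $A$, the elements $a_1,\dots,a_r$, and $i\geq0$. For all sufficiently
large $n$ the following holds. If a component $Z$ of $\Hur_n^S$ contains a
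point whose entries $x_1,\dots,x_n$ generate $G$, then
$H_i(Z)\to H_i(\Conf_n(\C\setminus S))$ is an isomorphism.
\end{theorem}

Theorem~\ref{t:LL} is a case of Landesman and Levy's computation of the
stable homology of finite bijective Hurwitz modules. The rack is
$\mathcal C$, which has a single component, and the module is given by the
sets $T_n$. The module is bijective because of \eqref{e:move}: a loop acts
on the label $x_n$ by a translation when $\epsilon$ is fixed, and on
$\epsilon$ by a fixed pattern of sign changes.

\begin{proposition}\label{p:homology}
There are $I,J$, depending only on $A$, such that for $n>Ii+J$ every
component $Z$ of $\Hur_n^S$ has
$b_i(Z)=b_i(\Conf_n(\C\setminus S))$. Moreover, for all $n$,
\begin{equation}\label{e:betti}
\sum_i b_i(\Hur_n^S)\leq2^{n+2r}(\#A)^n.
\end{equation}
\end{proposition}

\begin{proof}
After a homeomorphism of $\C$, the horizontal rays running to the right
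from the points $s_j$ are disjoint. Their complement is a disc. Stratify
$\Conf_n(\C\setminus S)$ by the numbers $k_1,\dots,k_r$ of points on the
rays, and put $k=\sum_jk_j$. Each stratum is the product of
$\Conf_{n-k}(\C)$ and an open cell. It has codimension $k$ and trivial
normal bundle.

The space $\Conf_m(\C)$ has a Fox--Neuwirth decomposition into at most
$2^m$ open cells. So $\Conf_n(\C\setminus S)$ decomposes into at most
\[
\sum_{k_1,\dots,k_r\geq0}2^{n-k_1-\dots-k_r}=2^{n+r}
\]
open cells. The cover $\Hur_n^S$ has degree $2^r(\#A)^n$. This bounds its
compactly supported cohomology, and Poincar\'e duality gives
\eqref{e:betti}.

The part of $\Hur_n^S$ above a stratum is a disjoint union of copies of
$\Hur_{n-k}\times(\text{cell})$. The copies are indexed by the labels of
the points on the rays and by the signs, hence by a set that does not
depend on $n$. Filtering by the open sets where at most $k$ points lie on
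the rays gives a spectral sequence
\[
E^1_{k,l}=\bigoplus_{k_1+\dots+k_r=k}\
\bigoplus_{\mathcal C^k\times\{\pm1\}^r}H_l(\Hur_{n-k})
\ \Longrightarrow\ H_{k+l}(\Hur_n^S).
\]
Adding points far to the left respects the filtration, and the resulting
operator $\mathbf U$ acts on each summand as in Theorem~\ref{t:EVW}. We
may assume $I\geq2$. If
\begin{equation}\label{e:range}
n>I(i+1)+J_0,
\end{equation}
then $\mathbf U$ is an isomorphism on $E^1_{k,l}$ for $k+l\leq i+1$, and
hence on $H_0,\dots,H_i$. The condition \eqref{e:range} does not involve
$r$.

Assume \eqref{e:range}, and take $n'\equiv n\pmod D$ large in terms of
everything, including $r$. The monodromy group of a component of
$\Hur_{n'}^S$ is conjugate to $A'\rtimes\langle\sigma\rangle$ for some
subgroup $A'\supseteq A_0$. By Lemma~\ref{l:generate},
Theorem~\ref{t:LL} for $A'$ applies to this component. Therefore
\[
b_i(\Hur_{n'}^S)=b_0(\Hur_{n'}^S)\,b_i(\Conf_{n'}(\C\setminus S)).
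\]
We have just shown that the first two numbers are unchanged when $n'$ is
replaced by $n$. So is the third, by the stability theorem for
configuration spaces of open surfaces \cite[Appendix]{Seg}, as $n>2i$.
The identity thus holds for $n$. By transfer, every component $Z$ of
$\Hur_n^S$ has $b_i(Z)\geq b_i(\Conf_n(\C\setminus S))$. Hence equality
holds for each $Z$, and we may take $J=I+J_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:moments}}
Choose $n_0\geq2J$ so that Proposition~\ref{p:components} applies for
$n\geq n_0$. A geometric component of $Y$ that is not stable under
Frobenius has no rational point. Let $Z$ be a stable one. The maps
$Z\to B\to\Conf_n(\mathbb A^1\setminus S)$ are finite, \'etale and
surjective. By transfer and Proposition~\ref{p:homology}, we have
$b_i(Z)=b_i(B)$ for $n>Ii+J$.

Take $\ell$-adic cohomology for an auxiliary prime $\ell\nmid q$. The
pull-back $H_c^{2n-i}(\bar B)\to H_c^{2n-i}(\bar Z)$ is injective and
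commutes with Frobenius. By Poincar\'e duality it is bijective for
$i<(n-J)/I$. In the other degrees, Deligne's theorem bounds the
eigenvalues by $q^{n-(n-J)/(2I)}\leq q^{n-n/(4I)}$. The trace formula,
Proposition~\ref{p:components} and \eqref{e:betti} now give
\[
\big|\#Y(\F_q)-\#(\wedge^2\bar A)[q-1]\cdot\#B(\F_q)\big|
\leq2^{n+2r}(\#A)^nq^{n-n/(4I)}.
\]
By Lemma~\ref{l:size}, $\#B(\F_q)\geq q^n/(4n)\geq(q/4)^n$. After division
by $\#B(\F_q)$, and since $r\leq Cn$, the right side is at most
\[
(2^{2C+3}\#A)^nq^{-n/(4I)}\leq q^{-n/(8I)}.
\]
Lemma~\ref{l:points} completes the proof.\qed

\section{From the moments to the distribution}\label{s:law}

\begin{lemma}\label{l:inversion}
Let $(N,\rho)$ be a $U$-group and let $\eta>0$. There are finitely many
$U$-groups $N'$ and a number $\eta'>0$ with the following property. If a
random $U$-group $M$ satisfies
\[
\big|\mathbb E\,\#\epi_U(M,N')-(\#N')^{-e}\big|\leq\eta'
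\]
for each of these $N'$, then $|\mathbb P(M\cong N)-\mu_e(N)|\leq\eta$.
\end{lemma}

\begin{proof}
For $j\geq0$ put $V=\F_p^j$ and
\[
m_j(M)=\sum_{\phi\in\epi_U(M,N)}\#\epi(\ker\phi,V).
\]
For $\theta\in\ext(N,V)$, let $N_\theta$ be the corresponding extension of
$N$ by $V$. A pair $(\phi,\psi)$ counted by $m_j(M)$ determines a class
$\theta$, by push-out along $\psi$. The lifts $M\to N_\theta$ of $\phi$
that restrict to $\psi$ form a torsor under $\Hom(N,V)$. Every surjective
lift of $\phi$ to some $N_\theta$ arises in this way. Hence
\begin{equation}\label{e:mj}
m_j(M)=\frac{1}{\#\Hom(N,V)}\sum_{(\theta,\rho')}
\#\epi_U\big(M,(N_\theta,\rho')\big),
\end{equation}
where $\rho':U\to N_\theta$ runs over the lifts of $\rho$.

Such lifts exist exactly when $\theta$ lies in the kernel of
$\rho^*:\ext(N,V)\to\ext(U,V)$, and then there are $\#\Hom(U,V)$ of them.
The cokernel of $\rho^*$ is $\ext(\ker\rho,V)$, which has order
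$p^{\kappa j}$. So the sum in \eqref{e:mj} has $p^{\kappa j}\#\Hom(N,V)$
terms. If the $(N_\theta,\rho')$ are among the $N'$, it follows that
\begin{equation}\label{e:Emj}
\big|\mathbb E\,m_j(M)-(\#N)^{-e}p^{(\kappa-e)j}\big|
\leq p^{\kappa j}\eta'.
\end{equation}

For $k\geq1$, induction on $L$ gives the identity of Gaussian binomial
coefficients
\[
\sum_{j=0}^L(-1)^jp^{\binom j2}\binom kj_{\!p}
=(-1)^Lp^{\binom{L+1}2}\binom{k-1}L_{\!p}.
\]
For $k=0$ the left side is $1$. Apply this with $k=\rk_p\ker\phi$, for
which $\binom kj_p=\#\epi(\ker\phi,\F_p^j)/\#\mathrm{GL}_j(\F_p)$, and sum
over $\phi$. We find that
\[
\sum_{j=0}^L\frac{(-1)^jm_j(M)}{(p-1)(p^2-1)\cdots(p^j-1)}
\]
bounds $\#\aut_U(N)\mathbf 1_{M\cong N}$ from above when $L$ is even, and
from below when $L$ is odd. Euler's identity states that
\[
\sum_{j\geq0}\frac{(-z)^j}{(p-1)(p^2-1)\cdots(p^j-1)}
=\prod_{i\geq1}(1-zp^{-i}).
\]
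Take $z=p^{\kappa-e}$, and choose $L$ so that the partial sums up to $L$
and up to $L+1$ are within $\eta/2$ of the product. Now take expectations,
use \eqref{e:Emj} for $j\leq L+1$ with $\eta'$ small, and compare with
\eqref{e:mu}.
\end{proof}

By \eqref{e:modelmoments} and Lemma~\ref{l:inversion},
$\mathbb P(M_m\cong N)\to\mu_e(N)$ for every $N$. The quotient of $M_m$ by
the image of $U$ is the cokernel of a random $m\times(m+e)$ matrix, hence
a quotient of the cokernel of a random $m\times m$ matrix. The latter
converges in law to the Cohen--Lenstra probability measure \cite{FW}. The
orders $\#M_m$ are therefore tight, and $\mu_e$ is a probability measure.

\begin{proof}[Proof of Theorem~\ref{t:law}]
For a $U$-group $(N',\rho')$ we have
\[
\epi_U\big(M_f^\pi,(N',\rho')\big)=\epi_{U_R}\big(M_f,(N',\rho'\pi)\big).
\]
Choose a finite set of $U$-groups $N$ of total $\mu_e$-mass at least
$1-\eta/4$. By Theorem~\ref{t:moments} and Lemma~\ref{l:inversion}, for
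large $q$ and $n$ these $N$ contribute at most $\eta/4$ to the sum,
uniformly in $c$, $R$ and $\pi$. The remaining $N$ have total frequency at
most $\eta/2$ and total $\mu_e$-mass at most $\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:concrete}]
Here $R$ is a field, and $R^*[p^\infty]=U_R$ is cyclic and non-trivial.
Apply Theorem~\ref{t:law} with $U=U_R/pU_R\cong\F_p$.

Let $n$ be odd. The groups $\cl(K_f,v)$ and $M_f^\pi$ have the same
$p$-rank. An extension of $G$ by $\F_p$ has $p$-rank $1+\rk_pG$ exactly
when it splits. Since $\#\ext(G,\F_p)=\#G[p]$, part (1) follows from
\eqref{e:PS}.

Let $n$ be even. By \eqref{e:minus}, the kernel of $U\to M_f^\pi$ is
generated by the image of the fundamental unit. In the model
\eqref{e:matrix} with $e=1$, the kernel of the first component
$\Z_p^{m+1}\to\Z_p^m$ is almost surely generated by one primitive vector.
The image of this vector under the independent second component is uniform
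in $U$, and it generates the kernel of $U\to M_m$. So that kernel is
trivial with probability $1/p$ for every $m$, and hence also under
$\mu_1$. This proves part (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A.~Bartel and C.~Pagano,
\emph{A heuristic for ray class groups of quadratic number fields},
preprint, 2025.

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr.,
\emph{Heuristics on class groups of number fields},
Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{EL} J.~S. Ellenberg and A.~Landesman,
\emph{Homological stability for generalized Hurwitz spaces and Selmer
groups in quadratic twist families over function fields},
arXiv:2310.16286.

\bibitem{EVW} J.~S. Ellenberg, A.~Venkatesh and C.~Westerland,
\emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra
conjecture over function fields},
Ann. of Math. (2) \textbf{183} (2016), 729--786.

\bibitem{FW} E.~Friedman and L.~C. Washington,
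\emph{On the distribution of divisor class groups of curves over a finite
field}, Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989,
227--239.

\bibitem{LL1} A.~Landesman and I.~Levy,
\emph{The Cohen--Lenstra moments over function fields via the stable
homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.

\bibitem{LL2} A.~Landesman and I.~Levy,
\emph{The stable homology of Hurwitz modules and applications},
arXiv:2510.02068.

\bibitem{PS} C.~Pagano and E.~Sofos,
\emph{$4$-ranks and the general model for statistics of ray class groups
of imaginary quadratic number fields}, arXiv preprint, 2017.

\bibitem{San} T.~Santens,
\emph{The leading constant in Malle's conjecture over function fields},
arXiv:2512.12838.

\bibitem{SW} W.~Sawin and M.~M. Wood,
\emph{The moment problem for random objects in a category},
arXiv:2210.06279.

\bibitem{Seg} G.~Segal,
\emph{The topology of spaces of rational functions},
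Acta Math. \textbf{143} (1979), 39--72.

\bibitem{Ste} P.~Stevenhagen,
\emph{On a problem of Eisenstein},
Acta Arith. \textbf{74} (1996), 259--268.

\bibitem{Var} I.~Varma,
\emph{The mean number of $3$-torsion elements in ray class groups of
quadratic fields}, arXiv:1609.02292.

\bibitem{W1} M.~M. Wood,
\emph{Cohen--Lenstra heuristics and local conditions}, arXiv:1710.01350.

\bibitem{W2} M.~M. Wood,
\emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and
Westerland}, Res. Math. Sci. \textbf{8} (2021), Paper No.~21.

\end{thebibliography}
\end{document}
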